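# Quantum scars at arbitrarily high energy from holographic boson stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A many-body scar must remain nonthermal in the thermodynamic limit, which for a holographic theory on a sphere is the limit of large mass. We prove that the AdS mini-boson stars recently proposed as scars cannot reach this limit: for every amplitude and node number they are lighter than the Hawking–Page black hole. We then prove that spherical stars built from the $2\ell+1$ modes of angular momentum $\ell$ do reach it. They exist for all masses up to a constant times $\sqrt\ell$, with no gauge field or self-interaction. The nodeless ones are linearly stable in spherical symmetry and carry a tower of $\ell$ almost equidistant levels. The entanglement entropy of every boundary region obeys an area law, and its excess over the vacuum vanishes as the mass diverges, whereas the black hole of the same mass obeys a volume law. Krylov complexity, computed from its Lanczos definition, has a diverging number of asymptotically perfect revivals.

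---

***Introduction.–*** Quantum many-body scars are states of a chaotic system that have finite energy density but fail to thermalize [1]. They are recognized by towers of nearly equidistant levels, by entanglement below the volume law, and by revivals. These features are meaningful only if they survive as the system grows.

In a holographic conformal field theory (CFT), the chaotic thermal states are black holes [2], so horizonless stars are natural candidates for scars. By scale invariance, enlarging the boundary sphere at fixed energy density is the same as sending the mass $M\to\infty$ on the unit sphere [3]. The question is therefore whether scar-like stars exist at arbitrarily large mass.

Liu, Sun and Wang [4] found spectral, entanglement and Krylov signatures of scars in mini-boson stars. Their evidence is numerical, covers three branches of bounded mass, and obtains the complexity from a conjectured bulk formula. Earlier, Milekhin and Sukhov [3] found numerically that charged "C-stars" have unbounded mass when the gauge coupling is large enough, with a vacuum-subtracted hemisphere entropy fitted by $M^{1/3}$. They also showed that the weak energy condition bounds the entropy of a star by that of the black hole. That inequality gives no gap between the two. To our knowledge, no family of stars has been proved to have both unbounded mass and an area law.

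In this work we show that mini-boson stars have no thermodynamic limit, and we construct stars that do. For the latter we prove the three signatures listed above. They are $\ell$-boson stars [5], which Megevand computed in AdS for $\ell\le15$, observing that the maximal mass increases with $\ell$ and leaving stability open [6]. The idea that angular momentum protects matter from thermalizing is due, for probes orbiting a black hole, to Dodelson and Zhiboedov [7]. The weak backreaction of a distant high-spin gas also underlies Ref. [8]. What we add is control of the nonlinear field equations that is uniform in $\ell$. We work in classical gravity, taking $G\to0$ first. All proofs are in the Supplementary Material.

***Setup and background solutions.–*** We use the Lagrangian of Ref. [4] for $2\ell+1$ complex scalars, with unit AdS radius and $8\pi G=1$:

$$
S=\int d^4x\sqrt{-g}\,\Big[\frac{R+6}{16\pi G}-\sum_{a=-\ell}^{\ell}\big(|\partial\Phi_a|^2-2|\Phi_a|^2\big)\Big].
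$$

The dual operators have dimension $\Delta=2$. The ansatz

$$
ds^2=-A^2N\,dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad
\Phi_a=\sqrt{\tfrac{4\pi}{2\ell+1}}\,Y_{\ell a}\,e^{-i\omega t}\phi(r)
$$

has a static, spherically symmetric stress tensor. Define

$$
N_0=1+r^2,\quad N=N_0-\frac{m(r)}r,\quad h=AN,\quad \lambda=\ell(\ell+1),\quad \kappa=\phi'^2+\frac{\omega^2\phi^2}{h^2}.
$$

The field equations are

$$
A'=r\kappa A,\qquad (Am)'=A\big[r^2N_0\kappa+(\lambda-2r^2)\phi^2\big], \tag{1}
$$

$$
(r^2h\phi')'=\Big[A(\lambda-2r^2)-\frac{\omega^2r^2}{h}\Big]\phi . \tag{2}
$$

A *star* is a solution with a regular center, $A,N>0$, $A(\infty)=1$, and the sourceless falloff $\phi=O(r^{-2})$. We write $\mu=m(\infty)=2GM$. The Schwarzschild–AdS black hole with the same boundary stress tensor has horizon radius $r_h$, where $r_h+r_h^3=\mu$.

For $\ell=0$ these are the stars of Ref. [4]. For any $\ell$, Eqs. (1) and (2) are also the normal-ordered semiclassical equations of a *single* quantum field whose $2\ell+1$ modes are equally occupied [9].

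**Theorem 1.** *Every star with $\ell=0$, whatever its amplitude and number of nodes, has $\mu<1.65$.*

Maximal masses were known numerically on the lowest branches [4,10]. Theorem 1 excludes reaching large mass by going to higher branches. The Hawking–Page transition [11] is at $\mu=2$, so no mini-boson star is as heavy as a black hole that dominates the canonical ensemble.

Angular momentum removes this obstruction. Introduce

$$
\varepsilon=\mu/\ell^{1/2},\qquad \eta=\mu/\ell^{3/2}.
$$

**Theorem 2.** *Fix $n\ge0$. There are positive constants $\ell_0,\varepsilon_0,C$, depending only on $n$, such that for every $\ell\ge\ell_0$ and every $0<\mu\le\varepsilon_0\sqrt\ell$ there is a star with $n$ nodes and mass parameter $\mu$. It satisfies*

$$
0\le1-A\le C\eta,\qquad 0\le1-\frac{N}{N_0}\le\frac{C\mu}{(r+\sqrt\ell)^3},\qquad |\omega-(\ell+2+2n)|\le C\varepsilon . \tag{3}
$$

The remaining theorems concern these stars. Below, $C$ and the constants implied by $O(\cdot)$ depend only on $n$. The *thermodynamic limit* is $\ell\to\infty$ at fixed $\varepsilon$, in which

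$$
\mu=\varepsilon\sqrt\ell\to\infty,\qquad \eta=\varepsilon^3/\mu^2\to0 .
$$

The centrifugal barrier holds the matter at $r\sim\sqrt\ell$, far outside $r_h\simeq\mu^{1/3}$. The energy therefore diverges while the metric stays uniformly close to AdS.

The total angular momentum is zero, and the particle number is $\simeq M/\ell$. The ratio of the particle number to the black-hole entropy is $O(\mu^{1/3}/\ell)\to0$, so we compare with the neutral black hole, as Ref. [4] does.

***Linear perturbative spectrum.–*** We consider a separate probe scalar with $\Delta=2$ and arbitrary angular momentum $j$. We also consider the coupled perturbations of the metric and the condensate that preserve spherical symmetry, in which $e^{-i\omega t}\phi$ is replaced by a general $\psi(t,r)$. As in Ref. [4], the coupled frequencies are measured in the frame rotating with $e^{-i\omega t}$.

**Theorem 3.** *(i) Uniformly in $j,k\ge0$, the probe frequencies are*

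$$
\Omega_{jk}=(j+2+2k)\,\big(1+O(\eta)\big). \tag{4}
$$

*(ii) Let $n=0$ and let $\varepsilon_0$ be small enough. At fixed charge and modulo the overall phase, the quadratic Hamiltonian of the coupled spherical perturbations is positive definite. All their frequencies are real, and the lowest $\ell$ positive ones are*

$$
\Omega_k=2k+O(\varepsilon),\qquad k=1,\dots,\ell . \tag{5}
$$

Unlike a WKB formula, these estimates hold from the first level on.

***RMT analysis.–*** Let $s_k=\Omega_{k+1}-\Omega_k$. By Eq. (5), every gap ratio in the tower obeys

$$
r_k=\frac{\min(s_k,s_{k-1})}{\max(s_k,s_{k-1})}\ge1-C\varepsilon,\qquad 2\le k\le\ell-1 .
$$

For small $\varepsilon$ this exceeds the Poisson average $0.39$ and the random-matrix averages $0.54$, $0.60$ and $0.68$. The number of levels in the tower grows as $\mu^2$.

Reference [4] reported random-matrix values among the low modes of heavy excited mini-boson stars. In the spherical sector of our nodeless stars there is no such irregular region at the bottom of the spectrum. The chaotic states that surround the tower are the large black holes of the same energy.

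***Lower entanglement entropy.–*** Let $\mathcal A$ be any region of the unit boundary sphere with smooth boundary, of area $|\mathcal A|$ and perimeter $|\partial\mathcal A|$. Its Ryu–Takayanagi entropy [12] is $1/4G$ times the least area of a bulk surface homologous to $\mathcal A$. We anchor the surface on a cutoff sphere $r=r_c>r_h$, and write $\delta S_{\mathcal A}$ for the entropy minus its vacuum value.

**Theorem 4.** *For every such region and every cutoff,*

$$
0\le\delta S^{\rm star}_{\mathcal A}\le\frac{C}{4G}\,\frac{\mu}{\ell}\,|\partial\mathcal A|, \tag{6}
$$

$$
\delta S^{\rm BH}_{\mathcal A}\ge\frac1{4G}\Big[r_h^2\min\big(|\mathcal A|,\,4\pi-|\mathcal A|\big)-2r_h|\partial\mathcal A|\Big]. \tag{7}
$$

Equation (6) is an area law whose coefficient is independent of the size and shape of the region. Equation (7) is a rigorous form of the familiar thermal volume law. For a hemisphere the comparison is as follows.

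| State | Mass | $G\,\delta S$ at large mass |
|---|---|---|
| Black hole | unbounded | $\gtrsim\mu^{2/3}$ |
| Mini-boson star [4] | $\mu<1.65$ | no such limit |
| C-star [3] | unbounded (numerical) | $\sim\mu^{1/3}$ (numerical) |
| Stars of Theorem 2 | unbounded | $O(\varepsilon^2/\mu)$ |

Thus two states with the same homogeneous stress tensor differ in entanglement by an extensive amount.

***Revivals in Krylov complexity.–*** For a normalized state $|\Psi\rangle$, orthonormalize $|\Psi\rangle,H|\Psi\rangle,\dots$ to obtain the Krylov basis $|K_p\rangle$. The complexity is [13]

$$
K(t)=\sum_{p\ge0}p\,|\langle K_p|e^{-iHt}|\Psi\rangle|^2 .
$$

Reference [4] estimated it through the proposed relation between $K'(t)$ and the momentum of a falling particle [14]. We use the definition directly. As $G\to0$ the probe is a free field, and its boundary operator $\mathcal O$ creates one-particle states above the star. On these states the excitation energy $H$ has the spectrum (4).

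**Theorem 5.** *(i) Let $|\Psi\rangle$ be any one-particle probe state with $\langle\Psi|e^{\tau H}|\Psi\rangle\le B$ for some $\tau>0$. At every time $t\in2\pi\mathbb Z$,*

$$
K(t)\le CB\Big(1+\frac{t^2}{\tau^2}\Big)^2\eta^2\ln\frac1\eta . \tag{8}
$$

*(ii) Let $|\Psi\rangle\propto e^{-\tau H}\int_{S^2}\mathcal O\,|{\rm star}\rangle$ with $0<\tau\le1$. Then Eq. (8) holds for all $t\in\pi\mathbb Z$ with $B=O(1)$. At fixed $t$ and $\tau$, in the thermodynamic limit,*

$$
K(t)\to\frac{2\sin^2t}{\sinh^22\tau}. \tag{9}
$$

The complexity therefore rises to a finite height and returns to $O(\mu^{-4}\ln\mu)$. The returns remain nearly perfect for all $t/\tau\ll\mu/(\ln\mu)^{1/4}$. By comparison, the thermal time at this energy is of order $\mu^{-1/3}$.

***Conclusion and discussion.–*** We have shown that mini-boson stars are confined below the Hawking–Page mass, while $\ell$-boson stars reach the thermodynamic limit. In that limit they keep an almost equidistant tower, an area law for all regions, and Krylov revivals.

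The results have three limitations.

- The angular momentum grows with the mass, $\ell\propto\mu^2$, so the energy is carried by quanta far above the thermal scale. As a classical solution the star needs $2\ell+1$ field components. With a single field it solves the semiclassical equations [9], and we have not estimated the fluctuations around them.
- Stability is proved only at linear order, in spherical symmetry, and for $n=0$. Nonspherical and nonlinear stability remain open.
- As in Refs. [3,4], the states are scars at leading order in $G$. We do not construct exact eigenstates at finite central charge.

It would also be interesting to know whether $\sqrt\ell$ is the true growth rate of the maximal mass.

---

## Supplementary Material

Integrals without limits run over $0<r<\infty$ with measure $dr$.

### S1. Mass bound for mini-boson stars

We prove Theorem 1 by deriving a sum rule for the mass and then bounding its integrand pointwise.

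**Sum rule.** Set $\ell=0$ and $\Pi=\omega\phi/h$. The density and the two pressures are

$$
\rho=N\kappa-2\phi^2,\qquad p_r=N\kappa+2\phi^2,\qquad p_\perp=N(\Pi^2-\phi'^2)+2\phi^2 .
$$

Equation (1) gives $m'=r^2\rho$ and

$$
\big(\ln A\sqrt N\big)'=\frac1r+\frac{3m-2r+r^3p_r}{2r^2N}.
$$

Conservation of the stress tensor then reads

$$
(r^3p_r)'=-r\kappa\,(3m-2r+r^3p_r)-r^2\rho+2r^2p_\perp .
$$

This equation and Eqs. (1) and (2) give, respectively,

$$
\begin{aligned}
[A(3m+r^3p_r)]'&=2rA'+4r^2h\Pi^2,\\
(Am)'&=mA'+r^2h\kappa-2Ar^2\phi^2,\\
(r^2h\phi\phi')'&=r^2h(\phi'^2-\Pi^2)-2Ar^2\phi^2 .
\end{aligned}
$$

Take the first line, subtract twice the second, add twice the third, and integrate. Since $r^3p_r$ and $r^2h\phi\phi'$ vanish at both ends,

$$
\mu=2\int(r-m)A' .
$$

Let $y=-\ln A$, which decreases to $0$ at infinity. Integration by parts gives $\int mA'=\int y\,(Am)'$. Three times the sum rule, minus twice the identity $\mu=\int(Am)'$, is therefore

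$$
\mu=\int\big[6rA'-(2+6y)(Am)'\big]. \tag{S1}
$$

**Pointwise bound.** The potential is negative, so we complete squares, as in positive-energy arguments in AdS [15]. Define

$$
\sigma_0=Ar^4\Pi^2,\qquad \sigma_1=Ar^2(r\phi'+\phi)^2,\qquad \sigma_2=Ar^2(r\phi'+2\phi)^2 .
$$

Then

$$
(Am)'=rA'+\sigma_0+2\sigma_1-\sigma_2,\qquad (Ar^3\phi^2)'=r^3\phi^2A'+\sigma_2-\sigma_1 . \tag{S2}
$$

For a Lipschitz function $g(y)$, subtract $0=\int[g(y)Ar^3\phi^2]'$ from Eq. (S1). The result is

$$
\mu=\int\Big[(4-6y)rA'-(2+6y)\sigma_0-c_1\sigma_1-c_2\sigma_2-\Big(g-\frac{dg}{dy}\Big)r^3\phi^2A'\Big],
$$

where $c_1=4+12y-g$ and $c_2=g-2-6y$. Choose

$$
g=\max\{\tfrac{18}5(1+y),\;2+6y\}.
$$

Then $g\ge dg/dy$, and the whole integrand is nonpositive where $y\ge2/3$. For $y<2/3$,

$$
c_1=\tfrac25(1+21y),\qquad c_2=\tfrac85\big(1-\tfrac32y\big),\qquad c_1+4c_2\le\tfrac{34}5 .
$$

Write $r\phi'=2(r\phi'+\phi)-(r\phi'+2\phi)$. The Cauchy–Schwarz inequality gives $c_1\sigma_1+c_2\sigma_2\ge b\,Ar^4\phi'^2$, with

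$$
b=\frac{c_1c_2}{c_1+4c_2}\ge\tfrac8{85}\big(1-\tfrac32y\big)(1+21y).
$$

Also $2+6y\ge c_2\ge b$. The three $\sigma$ terms therefore add up to at least $b\,Ar^4\kappa=b\,r^3A'$, and

$$
\mu\le\int_{y<2/3}\big(1-\tfrac32y\big)\Big[4r-\tfrac8{85}(1+21y)r^3\Big]A' .
$$

Finally, use $4r-\beta r^3\le16/(3\sqrt{3\beta})$ and $A'dr\le|dy|$:

$$
\mu\le\frac{16}{3\sqrt3}\sqrt{\frac{85}8}\int_0^{2/3}\frac{1-\frac32y}{\sqrt{1+21y}}\,dy
=\frac{16}{3\sqrt3}\sqrt{\frac{85}8}\;\frac{20\sqrt{15}-88/3}{294}<1.65 .\qquad\blacksquare
$$

### S2. Existence of the heavy stars

We prove Theorem 2 by a fixed-point argument. Existence proofs are known for mini-boson stars in flat space [16] and for small perturbations of AdS [17]. The new point is that the allowed mass grows with $\ell$. Throughout, $\ell\ge\ell_0(n)$ is large.

**Step 1: the linear problem.** Let $\mathcal K$ be the closed convex set of pairs $(A,N)$ such that $A$ and $N/N_0$ are continuous on $[0,\infty]$ and

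$$
\delta:=\sup_r\max\big(|A-1|,\,|N/N_0-1|\big)\le1/\ell .
$$

Equation (2) is the eigenvalue problem $q=\omega^2w$ for the quadratic forms

$$
q[f]=\int\big[r^2hf'^2+A(\lambda-2r^2)f^2\big],\qquad w[f]=\int\frac{r^2f^2}{h}.
$$

Their domain $\mathcal D$ is the completion of $C_c^\infty(0,\infty)$ in the norm given by $\int(r^2N_0f'^2+\lambda f^2)$. Let $q_0,w_0$ be the vacuum forms, whose spectrum is $(\ell+2+2k)^2$, $k\ge0$. Hardy's inequality

$$
\int r^2f^2\le\tfrac49\int r^4f'^2 \tag{S3}
$$

shows that each term of $q_0$ is bounded in size by $Cq_0$. Hence $|q-q_0|\le C\delta q_0$ and $|w-w_0|\le C\delta w_0$. By the min-max principle the spectrum is discrete, and

$$
\omega_k=(\ell+2+2k)\big(1+O(\delta)\big) \tag{S4}
$$

uniformly in $\ell$ and $k$. By Sturm–Liouville theory the eigenvalues are simple, and the eigenfunction $\chi_k$ has $k$ nodes. Normalize $w[\chi_k]=1$, and put $\chi=\chi_n$, $\omega=\omega_n$.

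**Step 2: localization.** Define

$$
P_i=\int r^{-2i}\,\frac{r^2\chi^2}{N_0},\qquad D_i=\int r^{-2i}\,r^2N_0\chi'^2 .
$$

We claim that, uniformly on $\mathcal K$,

$$
P_i\le C\ell^{-i}\quad(0\le i\le3),\qquad D_i\le C\ell^{1-i}\quad(i=0,1,2). \tag{S5}
$$

The proof is a weighted estimate of Agmon type [18]. By Eq. (S3),

$$
q_0[f]-\lambda w_0[f]\ge\int\Big[\tfrac19r^2N_0f'^2+\frac{\lambda f^2}{N_0}\Big].
$$

Since $\omega^2=\lambda+O(\ell)$ and $\delta\lambda=O(\ell)$, it follows that

$$
\int\Big[r^2N_0f'^2+\frac{\ell^2f^2}{N_0}\Big]\le C\,(q-\omega^2w)[f]+C\ell\,w_0[f]. \tag{S6}
$$

Clearly $P_0\le C$, and $f=\chi$ gives $D_0+\ell^2P_1\le C\ell$.

For $i=1,2$ take $f=\gamma\chi$ with $\gamma=\max(r,r_0)^{-i}$. Testing the eigenvalue equation against $\gamma^2\chi$ gives

$$
(q-\omega^2w)[\gamma\chi]=\int r^2h\gamma'^2\chi^2\le C\int N_0\gamma^2\chi^2\le C\int\frac{\gamma^2\chi^2}{N_0}+CP_{i-1},
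$$

where we used $N_0^2\le2(1+r^4)$. For large $\ell$ the first term on the right is absorbed by the left side of Eq. (S6). Using $\gamma^2\chi'^2\le2f'^2+2\gamma'^2\chi^2$ and letting $r_0\to0$, we obtain

$$
D_i+\ell^2P_{i+1}\le C\ell P_i+CP_{i-1}.
$$

This proves Eq. (S5) for integer $i$. Hölder's inequality gives the other values.

**Step 3: the source.** Set $\phi=c\chi$ and

$$
e=A\big[r^2N_0\kappa+(\lambda-2r^2)\phi^2\big],\qquad \bar e=r^2N_0\kappa+(\lambda+2r^2)\phi^2\ge\tfrac12|e| .
$$

We have $\int e=2\omega^2c^2(1+O(1/\ell))$. Fix $c>0$ by requiring $\int e=\mu$, so that $c^2\le C\mu/\ell^2$. Equations (S3) and (S5) then give

$$
\begin{aligned}
\int\bar e&\le Cc^2\big[D_0+\ell^2(P_0+P_1)\big]\le C\mu,\\
\int\frac{\bar e}{r^2}&\le Cc^2\big[D_1+P_0+\ell^2(P_1+P_2)\big]\le C\mu/\ell,\\
\int\frac{\bar e}{rN_0}&\le Cc^2\big[D_1+P_{1/2}+\ell^2P_{3/2}\big]\le C\eta,\\
\int\frac{\kappa}{N_0}&\le Cc^2\big[D_2+\ell^2P_3\big]\le C\mu/\ell^3 .
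\end{aligned}\tag{S7}
$$

**Step 4: the fixed point.** Map $(A,N)$ to

$$
\tilde A(r)=\exp\Big(-\int_r^\infty s\kappa\,ds\Big),\qquad \tilde N(r)=N_0-\frac1{r\tilde A}\int_0^re\,ds .
$$

Now $r\kappa\le\bar e/(rN_0)$, and $rN_0$ is increasing. The first and third lines of Eq. (S7) therefore imply

$$
0\le1-\tilde A\le C\eta,\qquad |\tilde N/N_0-1|\le C\min(\eta,\,\mu/r^3). \tag{S8}
$$

Here $\eta=\varepsilon/\ell$, and $C$ is independent of $\varepsilon\le1$. So the map sends $\mathcal K$ into itself when $\varepsilon\le\varepsilon_0$ is small.

The image is equicontinuous on $[0,\infty]$. At the two ends this follows from

$$
\int_0^r\frac{\bar e\,ds}{sN_0}\le\frac{C\mu r}{\ell},\qquad \int_r^\infty\frac{\bar e\,ds}{sN_0}\le\frac{C\mu}{r^3}. \tag{S9}
$$

On compact subintervals of $(0,\infty)$, Eq. (2) and the bound on $\int\bar e$ bound $\phi$ and $\phi'$ uniformly on $\mathcal K$. The image is thus uniformly Lipschitz there.

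The map is also continuous. If the metrics converge uniformly, the forms converge in norm on $\mathcal D$. The simple eigenfunction then converges in $\mathcal D$ up to sign, so $e$ and $r^2N_0\kappa$ converge in $L^1$. Together with Eq. (S9), this gives uniform convergence of the images.

By the Arzelà–Ascoli and Schauder theorems there is a fixed point. It solves Eqs. (1) and (2), with $m(\infty)=\mu$ and $n$ nodes.

**Step 5: boundary conditions and signs.** By Eq. (S9), $A=A(0)+O(r)$ and $N=1+O(r)$ at the center, while $A$ and $N/N_0$ are $1+O(r^{-3})$ at infinity. In the variable $\ln r$, Eq. (2) is then an integrable perturbation of a constant-coefficient system at each end. Levinson's theorem gives solutions behaving as $r^\ell$ and $r^{-\ell-1}$ at the center, and as $r^{-2}$ and $r^{-1}$ at infinity. Only $r^\ell$ and $r^{-2}$ are allowed in $\mathcal D$. Substituting back gives $m=O(r^{2\ell+1})$ and $A=A(0)+O(r^{2\ell})$, so the center is regular and the source vanishes.

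It remains to show that $m\ge0$. For $r\le r_1=\sqrt{\lambda/2}$ this holds because $e\ge0$ there. For $r>r_1$, use $\frac12\le A\le1$ and $\int_{r_1}^\infty\phi^2\le r_1^{-2}\int r^2\phi^2$:

$$
Am\ge\frac\lambda2\int_0^{r_1}\phi^2-2\int r^2\phi^2\ge\frac\lambda2\int\phi^2-3\int r^2\phi^2\ge c^2\Big(\frac\lambda2P_0-\frac43D_0\Big)>0 .
$$

The last step uses $P_0=1+O(1/\ell)$ and $D_0\le C\ell$. Equation (3) now follows from Eqs. (S8) and (S4). $\blacksquare$

### S3. Normal modes and stability

Theorem 3(i) is the argument for Eq. (S4) with $\lambda$ replaced by $j(j+1)$ and $\delta\le C\eta$. For part (ii) we use the energy–charge method for solitons [19].

**Hamiltonian form.** For a time-dependent profile $\psi(t,r)$, put $\Pi=\partial_t\psi/h$ and $\kappa=|\Pi|^2+|\psi'|^2$. The constraints are still Eq. (1), with $\phi^2$ replaced by $|\psi|^2$. Solving them gives the mass as a functional of the matter data:

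$$
\mu[\psi,\Pi]=\int e^{-y}E,\qquad y(r)=\int_r^\infty s\kappa\,ds,\qquad E=r^2N_0\kappa+(\lambda-2r^2)|\psi|^2 .
$$

Since $AE=(Am)'$, exchanging the order of integration gives $\int AE\,\delta y=\int rAm\,\delta\kappa$. Hence

$$
\delta\mu=\int\big[r^2h\,\delta\kappa+A(\lambda-2r^2)\,\delta|\psi|^2\big]. \tag{S10}
$$

The Klein–Gordon equation is thus the Hamiltonian system

$$
r^2\partial_t\psi=\frac{\delta\mu}{\delta\bar\Pi},\qquad r^2\partial_t\Pi=-\frac{\delta\mu}{\delta\bar\psi}.
$$

Phase rotations are generated by $Q=2\,{\rm Im}\int r^2\psi\bar\Pi$, which on the star equals $2\omega c^2\simeq\mu/\omega$. The star is a critical point of $\mu-\omega Q$. The quadratic part $\mathcal H$ of this functional generates the coupled linear dynamics in the rotating frame.

**Second variation.** Expand in canonical oscillator variables,

$$
\delta\psi=\sum_k\frac{\alpha_k+\beta_k}{\sqrt{2\omega_k}}\chi_k,\qquad h\,\delta\Pi=-i\sum_k\sqrt{\frac{\omega_k}2}\,(\alpha_k-\beta_k)\chi_k .
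$$

Let $y_1,E_1$ be the first-order variations of $y,E$. Their second-order variations combine as in Eq. (S10) into the energy on the fixed background,

$$
\mathcal E=\sum_k\omega_k\big(|\alpha_k|^2+|\beta_k|^2\big).
$$

The quadratic part of $Q$ is $\sum_k(|\alpha_k|^2-|\beta_k|^2)$. Therefore

$$
\mathcal H=\sum_k\big[(\omega_k-\omega)|\alpha_k|^2+(\omega_k+\omega)|\beta_k|^2\big]+\mathcal R,\qquad
\mathcal R=\int A\big(\tfrac12y_1^2E-y_1E_1\big).
$$

By Cauchy–Schwarz and Eq. (S3),

$$
\sup|y_1|\le C\Big(\mathcal E\int\frac\kappa{N_0}\Big)^{1/2},\qquad \int|E_1|\le C\Big(\mathcal E\int\bar e\Big)^{1/2}.
$$

Equation (S7) then gives $|\mathcal R|\le C(\eta+\eta^2)\mathcal E\le C\eta\,\mathcal E$.

**Positivity and frequencies.** For $n=0$ we have $\omega=\omega_0$. The variable ${\rm Im}\,\alpha_0$ is the overall phase, and it drops out of $y_1$, $E_1$ and $\mathcal H$. Its conjugate ${\rm Re}\,\alpha_0\propto\delta Q$ is conserved, so it vanishes at fixed charge and for every mode of nonzero frequency. On the remaining variables $\mathcal H_-\le\mathcal H\le\mathcal H_+$, where

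$$
\mathcal H_\pm=\sum_{k\ge1}\big[(1\pm C\eta)\omega_k-\omega\big]|\alpha_k|^2+\sum_{k\ge0}\big[(1\pm C\eta)\omega_k+\omega\big]|\beta_k|^2 .
$$

By Eq. (S4), the coefficients in the first sum are $2k+O(\varepsilon+k\eta)$. Those in the second are at least $2\ell+4-C\varepsilon$. For small $\varepsilon_0$ all of them are positive. The conserved form $\mathcal H$ is then positive definite, and the frequencies are real.

The inverse frequencies are the positive eigenvalues of $i$ times the symplectic form, taken relative to $\mathcal H$. This form is compact because $\omega_k\to\infty$. By min-max, the $k$th frequency of $\mathcal H$ lies between the $k$th frequencies of $\mathcal H_-$ and $\mathcal H_+$. This gives Eq. (5). $\blacksquare$

### S4. Entanglement bounds

We prove Theorem 4. Let $a_0(r_c)$ be the least vacuum area of a surface spanning $\partial\mathcal A$ on the sphere $r=r_c$, and let $\Gamma_0$ attain it. Put $v(r)=\sqrt{1+r^2}-1$. In the vacuum, the radial cone over $\partial\mathcal A$ has area $|\partial\mathcal A|\,v(r)$ inside radius $r$.

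**The star.** Since $N\le N_0$, no surface has smaller area in the star than in the vacuum. This is the lower bound in Eq. (6).

For the upper bound we use Anderson's monotonicity theorem [20]. It states that for a minimal surface in hyperbolic space with no boundary inside $r<r_c$, the area inside radius $r$ divided by $v(r)$ is nondecreasing for $r\le r_c$. Comparison with the cone gives $a_0(r_c)\le|\partial\mathcal A|v(r_c)$. Hence the area of $\Gamma_0$ inside any radius $r$ is at most $|\partial\mathcal A|v(r)$.

Now use $\Gamma_0$ as a trial surface in the star. By Eq. (3), its area element grows by a factor of at most

$$
\sqrt{N_0/N}\le1+C\mu\,(r+\sqrt\ell)^{-3}.
$$

The right side decreases with $r$, and $v'\le1$. Therefore

$$
4G\,\delta S^{\rm star}_{\mathcal A}\le|\partial\mathcal A|\int\frac{C\mu\,v'}{(r+\sqrt\ell)^3}\le\frac{C\mu}{2\ell}|\partial\mathcal A| .
$$

**The black hole.** Map the exterior $r\ge r_h$ to the vacuum slice, keeping the angles fixed and sending $r$ to $\tilde r$, where

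$$
v(\tilde r)=\int_{r_h}^r\Big(1-\frac{r_h^2}{s^2}\Big)v'(s)\,ds .
$$

Then $\tilde r\le r$ and $d\tilde r^2/dr\le2r$, so $\tilde r^2\le r^2-r_h^2$. Area elements tangent to the spheres are thus multiplied by at most $1-r_h^2/r^2$. Those containing the radial direction are multiplied by $(1-r_h^2/r^2)\sqrt{N/N_0}$, which is no larger. So every area element $da$ and its image $d\tilde a$ obey

$$
da\ge d\tilde a+\frac{r_h^2}{r^2}\,da\ge d\tilde a+r_h^2\,|d\Omega| ,
$$

where $|d\Omega|$ is the solid angle subtended.

A surface spanning $\partial\mathcal A$ projects radially onto a set containing $\mathcal A$ or its complement. Its image spans $\partial\mathcal A$ at radius $\tilde r_c$. Its area is therefore at least

$$
a_0(\tilde r_c)+r_h^2\min\big(|\mathcal A|,\,4\pi-|\mathcal A|\big).
$$

Attaching a strip of the cone shows that $a_0(r_c)\le a_0(\tilde r_c)+|\partial\mathcal A|\,[v(r_c)-v(\tilde r_c)]$. Finally,

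$$
v(r_c)-v(\tilde r_c)=v(r_h)+r_h^2\int_{r_h}^{r_c}\frac{v'(s)}{s^2}\,ds\le2r_h .
$$

This proves Eq. (7). $\blacksquare$

### S5. Krylov revivals

We prove Theorem 5.

**Part (i).** The first $p+1$ Krylov vectors span the states $F(H)|\Psi\rangle$ with $F$ a polynomial of degree at most $p$. This gives the known expression of the complexity in terms of polynomial approximation [21]:

$$
K(t)=\sum_{p\ge0}T_p,\qquad T_p=\min_{\deg F\le p}\big\|\big(e^{-iHt}-F(H)\big)\Psi\big\|^2 .
$$

Put $\Theta=1+t^2/\tau^2$ and $z=it/(\tau+it)$. The generating function of the Laguerre polynomials gives

$$
e^{-i\Omega t}=(1-z)\sum_{k\ge0}z^kL_k(\tau\Omega).
$$

We have $|1-z|^2=1/\Theta$, $|z|^2=1-1/\Theta$ and $1-|z|\ge1/(2\Theta)$. Truncate the series at $k=p$, and use the classical bound $|L_k(x)|\le e^{x/2}$ for $x\ge0$. For all $t$ this yields

$$
T_p\le4B\Theta\,e^{-(p+1)/\Theta}. \tag{S11}
$$

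At $t\in2\pi\mathbb Z$, Eq. (4) gives $|e^{-i\Omega t}-1|\le C\eta\,\Omega|t|$ for every level. Taking $F=1$ and using $\langle H^2\rangle\le2B/\tau^2$, we also get $T_p\le4B\Theta\,(C\eta)^2$. Therefore

$$
K(t)\le4B\Theta\int_0^\infty\min\big(C^2\eta^2,e^{-x/\Theta}\big)\,dx=4B\Theta^2C^2\eta^2\Big(1+\ln\frac1{C^2\eta^2}\Big),
$$

which is Eq. (8).

**Part (ii).** Only $j=0$ contributes. Its vacuum frequencies are even integers, so the argument above applies at all $t\in\pi\mathbb Z$. It remains to find the spectral weights.

Let $x=\int_r^\infty ds/h$, which ranges over $(0,I)$ with $I=\frac\pi2(1+O(\eta))$. Write a probe mode as $u/r$. Then $-u_{xx}+Wu=\Omega^2u$ with $u(0)=u(I)=0$, where

$$
W=\frac{hh'}r-2Ah=\frac{Ah}{r^2}\Big[\frac mr-(\lambda-2r^2)\phi^2\Big].
$$

Since $\int Am/r^3=\frac12\int e/r^2$, the second line of Eq. (S7) gives $\int_0^I|W|\,dx\le C\mu/\ell$. The Volterra equation

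$$
u(x)=\sin\Omega x+\frac1\Omega\int_0^x\sin\Omega(x-x')\,W(x')u(x')\,dx'
$$

then yields $u=\sin\Omega x+O(\mu/\ell)$, uniformly in $\Omega\ge1$. At an eigenfrequency $\sin\Omega I=O(\mu/\ell)$, so $\int_0^Iu^2dx=I/2+O(\mu/\ell)$.

Near the boundary $x\simeq1/r$, and the $r^{-2}$ coefficient of the mode is $u_x(0)=\Omega$. Including the canonical normalization $(2\Omega)^{-1/2}$, the weight of level $k$ in $|\Psi\rangle$ is proportional to

$$
\Omega_{0k}\,e^{-2\tau\Omega_{0k}}\big(1+O(\mu/\ell)\big).
$$

For $0<\tau\le1$, both $\sum_k\Omega_{0k}e^{-\tau\Omega_{0k}}$ and $\sum_k\Omega_{0k}e^{-2\tau\Omega_{0k}}$ are comparable to $\tau^{-2}$. Hence $B=O(1)$.

In the thermodynamic limit $\mu/\ell\to0$. The weights tend to $(1-\xi)^2(k+1)\xi^k$ at the levels $2k+2$, with $\xi=e^{-4\tau}$. This is the $SL(2,\mathbb R)$ distribution of weight one, whose complexity is $8\xi\sin^2t/(1-\xi)^2$ [13].

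Each $T_p$ is a continuous function of finitely many moments $\langle H^i\rangle$ and $\langle H^ie^{-iHt}\rangle$, because the limiting Gram matrix is invertible. These moments converge, and Eq. (S11) dominates the sum over $p$. This proves Eq. (9). $\blacksquare$
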